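\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bl}{\boldsymbol\lambda}

\begin{document}

\title{Theta functions on orbifold curves and saturation of the WZNW fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

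\begin{abstract}
Whether a fusion coefficient of the $\widehat{\mathfrak{sl}}(n)_k$ WZNW model vanishes is decided by linear inequalities and a root lattice condition. For other Lie algebras this saturation property can fail. We prove that it holds for the symplectic and orthogonal algebras, in every rank and at every level, for all non-spinorial weights whose coordinates are separated by an absolute constant. For $\mathfrak{sp}(2n)$ all exceptions are thereby confined to a bounded distance from the walls of the alcove. At large level one obtains a weak form of a conjecture of Kapovich and Millson on tensor products. We also prove a base point freeness theorem for the line bundle of conformal blocks, for every simple Lie algebra and in every genus, which depends on the weight at a single marked point. If this weight is regular, the line bundle itself is free for $\mathfrak{sl}(n)$ and its square is free for $\mathfrak{sp}(2n)$. Both exponents are optimal.
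\end{abstract}

\section{Introduction}

The fusion coefficients of a Wess-Zumino-Novikov-Witten (WZNW) model are the dimensions of spaces of generalised $\theta$-functions on the sphere with three marked points. For $\widehat{\mathfrak{sl}}(n)_k$, Korff and Stroppel \cite{KS} identified them with matrix elements of noncommutative Schur polynomials, and Korff \cite{K} obtained their generating function from the crystal limit of a vertex model. Neither these formulae nor that of Verlinde tell us directly which coefficients are nonzero. In type $A$ the answer is Belkale's quantum saturation theorem \cite{Be}, which extends the theorem of Knutson and Tao \cite{KT}: a coefficient is nonzero precisely when the weights sum to an element of the root lattice and, divided by the level, lie in an explicit polytope. Fei \cite{Fei} has recently expressed the coefficients themselves as numbers of lattice points.\smallskip

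For the other simple Lie algebras the polytope is known \cite{TW,BK2}, but it only decides whether a coefficient becomes nonzero after the weights and the level are multiplied by some factor. In the limit of infinite level, that is for tensor products, explicit factors were found by Kapovich and Millson \cite{KM2}, and the factor two for classical groups is the subject of \cite{BK1,Sam,HS}. The factor one for $\mathrm{Spin}(2n)$ is announced in \cite{OAI}. For $\mathrm{Sp}(2n)$ the factor one fails, although Kapovich and Millson conjectured that it holds for regular weights \cite{KM1}. At finite level the only general result known to us is the factor, quadratic in the rank, which follows from Gavioli's bound for base point freeness \cite{Ga}. The reduction of $\mathrm{Sp}(2n)$ to $\mathrm{SL}(2n)$ used in \cite{BK1} has no analogue at finite level; see Example \ref{klein}.\smallskip

This article proves two saturation theorems at finite level. Theorem \ref{exact} states that for symplectic and orthogonal algebras \emph{no rescaling is needed}, provided that the weights have integer coordinates which stay at distance at least $8$ from one another on a circle determined by the level. To our knowledge this is new for $\mathfrak{sp}(2n)$ and $\mathfrak{so}(2n+1)$ even for tensor products. Theorem \ref{free} applies to all simple Lie algebras and gives a power of the line bundle of conformal blocks which has no semistable base points. When one weight is regular this power is the first for $\mathfrak{sl}(n)$ and the second for $\mathfrak{sp}(2n)$. We do not settle the saturation problem in full. We reach neither the conjecture of \cite{KM1} for weights close to the walls nor a factor independent of the rank when all weights are singular, and Theorem \ref{exact} does not cover spinor weights.\smallskip

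In Section 2 we recall how a vector bundle on an orbifold curve defines a $\theta$-function, a construction which goes back to Faltings \cite{Fa}. Section 3 bounds the dimension of a family of subbundles in terms of the weights at one point. In Section 4 this bound is inserted into a dimension count of the kind used by Schofield \cite{Sch}, Popa and Roth \cite{PR} and Gavioli \cite{Ga}. Section 5 contains the main step, in which determinants are replaced by Pfaffians. There we show that the relevant space of sections has dimension at most one, so that it vanishes whenever its parity allows. The consequences for the fusion ring are drawn in the last section, and the appendix contains three local estimates.

\section{Conformal blocks and bundles on an orbifold curve}

We work over $\mathbb C$. Let $G$ be simple and simply connected, with Lie algebra $\fg$ and root lattice $Q$. The invariant form is normalised by $(\theta,\theta)=2$ for the highest root, and $P_k^+$ is the set of dominant weights with $(\lambda,\theta)\le k$, where $k\geq1$. Such a weight is \emph{regular} if all its affine Dynkin labels are positive.

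\subsection{The line bundle of conformal blocks}

Fix a smooth projective curve $X$, distinct points $p_1,\dots,p_s$ with $s\ge1$, and weights $\bl=(\lambda^{(1)},\dots,\lambda^{(s)})$ in $P_k^+$. Let $\cM$ be the smooth irreducible stack of $G$-bundles on $X$ with a Borel reduction at each $p_i$. Its Picard group is torsion free, and a line bundle on it is determined by a level and $s$ weights. If $L$ is the line bundle with level $k$ and weights $\bl$, then
\begin{equation}
\cN_k(\bl)=\dim H^0(\cM,L)
\end{equation}
is the dimension of the space of conformal blocks \cite{LS,So}. It vanishes unless $\sum_i\lambda^{(i)}\in Q$. For $X=\mathbb P^1$ the fusion coefficients are $\cN^{(k),\nu}_{\lambda\mu}=\cN_k(\lambda,\mu,\nu^*)$.

Let $\cM^{ss}$ be the open set on which some section of a positive power of $L$ is nonzero. This is the locus of semistable parabolic bundles \cite{Te,He}. For $X=\mathbb P^1$ it is nonempty if and only if $\bl/k\in\Delta_s$. Here $\Delta_s$ is the polytope of tuples $(x_1,\dots,x_s)$ in the alcove for which the conjugacy classes of $\exp(2\pi\sqrt{-1}\,x_i)$ in the compact form of $G$ contain elements with product one \cite{TW,BK2}.

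\begin{example}\label{klein}
\rm The regular representation of the Klein four-group gives three elements of $\mathrm{SU}(4)$ with spectrum $(1,1,-1,-1)$ and product one. Any such triple consists of commuting involutions with one-dimensional joint eigenspaces. In the compact form of $\mathrm{Sp}(4)$ the joint eigenspaces would be even-dimensional. Hence the polytope of $\mathrm{Sp}(2n)$ is in general not a section of that of $\mathrm{SL}(2n)$, in contrast with the additive case \cite{BK1}.
\end{example}

\subsection{Test bundles}

Let $\pi:\cX\to X$ be the orbifold curve with a point of order $r$ over each $p_i$, and let $\omega$ be its canonical bundle. Coherent sheaves on $\cX$ satisfy Serre duality and $\Ext^2=0$. We write $\hom=\dim\Hom$ and $\chi(F,W)=\hom(F,W)-\dim\Ext^1(F,W)$. Degrees are normalised so that $\Deg\cO(p_i)=1$; an ordinary point then has degree $r$.

Near $p=p_i$ a vector bundle is a sum $\bigoplus_j\cO(a_jp)$. The residues $a_j$ modulo $r$ are its \emph{weights} at $p$. An inclusion of bundles of equal rank has the local normal form
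\begin{equation}\label{normal}
\textstyle\bigoplus_j\cO((a_j-\delta_j)p)\ \subset\ \bigoplus_j\cO(a_jp),\qquad\delta_j\ge0 .
\end{equation}
A \emph{subbundle} is a saturated subsheaf. A bundle of degree zero is \emph{semistable} if it has no subsheaf of positive degree.

\begin{definition}
Let $n_a$ be the multiplicity of the weight $a$ of a bundle $W$ at $p_1$, and put $c(W)=\sum_a\lfloor n_a^2/4\rfloor$. We call $W$ \emph{$w$-separated} at $p_i$ if its weights there are distinct and any two integers representing weights differ by at least $w$.
\end{definition}

\begin{definition}
A \emph{test bundle} of multiplicity $N$ is a bundle $F$ of rank $Nr$ with $\chi(F,\cO)=0$ in which every weight occurs $N$ times at every $p_i$.
\end{definition}

Test bundles exist: take a sum of line bundles with the required weights and twist one summand by ordinary points. They satisfy
\begin{equation}\label{chi}
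\chi(F,W)=N\Deg W
\end{equation}
for every coherent sheaf $W$. Indeed, both sides agree on $\cO$ and on simple torsion sheaves, and these generate the Grothendieck group.

\subsection{Theta functions}

Let $V=\bigoplus_\gamma V_\gamma$ be a nontrivial representation of $G$. Its Dynkin index $d_V$ is defined by $\sum_\gamma\dim V_\gamma\,(x,\gamma)\gamma=d_Vx$. Choose a positive integer $u$ such that
\begin{equation}\label{u}
u\,(\lambda^{(i)},\gamma-\gamma')\in\mathbb Z\qquad\text{and}\qquad u\textstyle\sum_i(\lambda^{(i)},\gamma)\in\mathbb Z
\end{equation}
for all $i$ and all weights $\gamma,\gamma'$ of $V$, and set $r=uk$. There are then rational numbers $e_i$ with sum zero such that all $a_{i\gamma}=u(\lambda^{(i)},\gamma)+e_i$ are integers.

Given a point $\mathcal P$ of $\cM$, trivialise it near $p_i$ compatibly with the Borel reduction, and replace $\pi^*V(\mathcal P)$ there by $\bigoplus_\gamma V_\gamma\otimes\cO(a_{i\gamma}p_i)$. This lattice is preserved by the Iwahori subgroup because $\lambda^{(i)}\in P_k^+$. We obtain a bundle $E$ of degree zero on $\cX$. If $\mathcal P\in\cM^{ss}$ then $E$ is semistable, since semistable parabolic $G$-bundles degenerate to those defined by unitary representations \cite{TW,BS}.

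\begin{proposition}\label{theta}
A test bundle $F$ of multiplicity $N$ defines a section $\theta_F$ of $L^{Nud_V}$ which vanishes exactly where $\Hom(F,E)\ne0$.
\end{proposition}

\begin{proof}
By (\ref{chi}) we have $\chi(F,E)=0$, so the line bundle $\det R\Hom(F,E)^{-1}$ has a canonical section with this zero set. If $E$ is replaced by $\pi^*V(\mathcal P)$, the line bundle has zero weights and level $d_V\rk F=Nud_Vk$ \cite{LS}. The two bundles differ at $p_i$ by $a_{i\gamma}$ simple sheaves tensored with $V_\gamma$, for each $\gamma$. A simple sheaf at $p_i$ receives an $N$-dimensional space of maps from $F$. The weight at $p_i$ is therefore $N\sum_\gamma\dim V_\gamma\,a_{i\gamma}\gamma=Nud_V\lambda^{(i)}$.
\end{proof}

\section{Families of subbundles}

Let $W$ be a bundle on $\cX$, let $0<m\le\rk W$ and write $p=p_1$. Denote by $\mathcal Q_m(\delta)$ the space of invertible subsheaves $\sigma:M\hookrightarrow\Lambda^mW$ of degree $\delta$ which are generically spanned by a decomposable vector. It is closed in a Quot scheme and hence projective. A subbundle of rank $m$ and degree $\delta$ is determined by its determinant, which is a point of $\mathcal Q_m(\delta)$. If $\delta^+$ is the largest degree of a subbundle of rank $m$, then $\mathcal Q_m(\delta)$ is empty for $\delta>\delta^+$.

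\begin{proposition}\label{quot}
Let $\delta\le\delta^+$.
\begin{itemize}
\item[(i)] $\dim\mathcal Q_m(\delta)<(c(W)+1)(\delta^+-\delta+1)$.
\item[(ii)] If $W$ is $w$-separated at $p$, then $\dim\mathcal Q_m(\delta)\le(\delta^+-\delta)/w$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z\subset\mathcal Q_m(\delta)$ be closed and irreducible. For each point $x$ the dual fibres $M_x^{*}$ form a line bundle on $Z$, whose degree on a curve $C\subset Z$ does not depend on $x$. This degree is positive. Otherwise, for all but finitely many $x$, the vector $\sigma(x)$ would be nowhere zero on $C$ and of constant direction. All members of $C$ would then have the same saturation and have their zeros in a fixed finite set, which leaves only finitely many possibilities.

(i) Put $c=c(W)$. If $\sigma(p)\ne0$, it is the Pl\"ucker vector of a subspace of $W_p$ which is stable under the isotropy group. Such subspaces form a union of products of Grassmannians, of dimension at most $c$. Choose $c+1$ linear forms on $\Lambda^mW_p$ without common zero on this union. They give sections of $M_p^*$ whose common zero set in $Z$ is $Z'=\{\sigma(p)=0\}$. If $Z'$ is empty, they define a finite map $Z\to\mathbb P^c$. If not, $\dim Z'\ge\dim Z-c-1$. Since $M\mapsto M(p)$ embeds $Z'$ in $\mathcal Q_m(\delta+1)$, we find
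\[
\dim\mathcal Q_m(\delta)\le c+1+\dim\mathcal Q_m(\delta+1),
\]
where $\dim\emptyset=-1$. Now use descending induction on $\delta$.

(ii) Here $c=0$. If $Z'$ is empty then $Z$ is a point, and if $Z'=Z$ we apply induction. In the remaining case $Z'$ is a divisor. It suffices to show that its members vanish to order at least $w$ at $p$, for then $Z'$ embeds in $\mathcal Q_m(\delta+w)$.

Approach a point of $Z'$ along an arc with parameter $t$ whose generic point lies outside $Z'$. Let $y$ be the orbifold coordinate at $p$. Over $\mathbb C[[t,y]]$ the saturated submodule $\mathcal I$ of $W$ defined by $\sigma$ is reflexive and hence free. We have $\sigma=f\det\mathcal I$, where $f$ is an eigenfunction of the isotropy group. As $f$ is not divisible by $y$, it is a function of $t$ and $y^r$. If $f(0,0)=0$, the order of vanishing is at least $r\ge w$.

Suppose instead that $f$ is a unit. For $t\ne0$ the module $\mathcal I$ is a subbundle at $p$, so its weights are weights of $W$. Its restriction to $t=0$ has the same weights and is not saturated. Write its inclusion into its saturation in the form (\ref{normal}). Then $a_j$ and $a_j-\delta_j$ are both weights of $W$, and some $\delta_j$ is positive. Thus $\sigma$ vanishes to order $\sum_j\delta_j\ge w$.
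\end{proof}

\begin{corollary}\label{hom}
Suppose that $W\oplus W'$ is $w$-separated at $p$, and that all subsheaves of $W$ and of $W'$ have degree at most $\beta$ and $\beta'$, respectively. Then
\[
\hom(W,W')\le(\beta+\beta'-\Deg W)/w .
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{quot}(ii) to the graphs of the maps $W\to W'$.
\end{proof}

\section{Non-vanishing of determinants}

We now let the test bundle vary. If every test bundle mapped nontrivially to $E$, the images would form a larger family than the previous section allows.

\begin{proposition}\label{det}
Let $E$ be a semistable bundle of degree zero on $\cX$, and let $N>c(E)$. Then $\Hom(F,E)=0$ for some test bundle $F$ of multiplicity $N$.
\end{proposition}

\begin{proof}
The stack of bundles on $\cX$ is smooth. So there is a family of test bundles $F_t$ over a smooth irreducible variety $S$ for which every Kodaira-Spencer map $T_tS\to\Ext^1(F_t,F_t)$ is surjective. We show that a general member has the required property. Passing to Jordan-H\"older factors does not increase $c(E)$, so we may assume that $E$ is stable.

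Suppose that $h=\hom(F_t,E)>0$ for general $t$. After shrinking $S$, the pairs $(t,\varphi)$ with $0\ne\varphi\in\Hom(F_t,E)$ form an irreducible variety $Y$ of dimension $\dim S+h$. Let $I$ be the saturation of the image of $\varphi$. On a dense open subset of $Y$ it has constant rank $m$ and degree $-D$, and it defines a morphism to $\mathcal Q_m(-D)$.

A fibre of this morphism consists of pairs $(t,\varphi)$ with $\varphi\in\Hom(F_t,I)$ for one fixed $I$. The scheme of all such pairs has tangent space of dimension
\begin{equation}\label{tangent}
\dim S+\chi(F_t,I)+\dim\operatorname{coker}\big(T_tS\xrightarrow{\ \varphi\ }\Ext^1(F_t,I)\big).
\end{equation}
The cokernel vanishes, because $\Ext^2=0$ and $I/\varphi(F_t)$ is torsion. With (\ref{chi}) this gives
\[
h\le\dim\mathcal Q_m(-D)-ND .
\]
If $I=E$, the right hand side is zero. Otherwise stability gives $\delta^+\le-1$, and Proposition \ref{quot}(i) gives $\dim\mathcal Q_m(-D)<(c(E)+1)D\le ND$. Either case contradicts $h>0$.
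\end{proof}

\section{Non-vanishing of Pfaffians}

Throughout this section $X=\mathbb P^1$, $s\ge3$, and $V$ is the standard representation of $\fg=\mathfrak{sp}(2n)$, $\mathfrak{so}(2n)$ or $\mathfrak{so}(2n+1)$. In the orthogonal case we take $\dim V\ge7$. We assume that each weight $\lambda^{(i)}$ has integer coordinates $(\lambda^{(i)}_1,\dots,\lambda^{(i)}_n)$. We may then take $e_i=0$ and
\begin{equation}\label{r}
r=2k\quad\text{(symplectic case)},\qquad r=k\quad\text{(orthogonal case)} .
\end{equation}
In both cases $ud_V=2$. The bundle $E$ is symplectic or orthogonal. Its weights at $p_i$ are the numbers $\pm\lambda^{(i)}_j$, together with $0$ if $\dim V$ is odd.

For a bundle $W$ let $W^{[2]}$ denote $\Lambda^2W$ in the symplectic case and $\operatorname{Sym}^2W$ in the orthogonal case. Put $b(W)=h^0((W^*)^{[2]})$. This is the dimension of the space of bilinear forms on $W$ which have the same symmetry as the form of $E$.

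\subsection{Self-dual test bundles}

A test bundle $F$ of multiplicity one is called \emph{self-dual} if it carries a nondegenerate form with values in $\omega^{-1}$, again of the same symmetry as that of $E$.

Such bundles exist. For a line bundle $A$ of weight $a$, the sum $A\oplus(A^*\otimes\omega^{-1})$ carries a form of either symmetry and has weights $a$ and $1-a$. For even $r$ we take a sum of $r/2$ such planes. For odd $r$, which occurs only in the orthogonal case, we take $(r-1)/2$ planes and add a square root of $\omega^{-1}$. The condition $\chi(F,\cO)=0$ follows from Serre duality.

\begin{proposition}\label{pfaff}
If $\sum_i\lambda^{(i)}\in Q$, there is a self-dual test bundle $F$ such that $\hom(F,E)$ is even at every point of $\cM$. The same then holds for all self-dual deformations of $F$, and for each of them $\theta_F$ is the square of a section of $L$.
\end{proposition}

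\begin{proof}
The bundle $\pi_*(F^*\otimes E)$ has a nondegenerate symmetric form with values in the canonical bundle of $X$. By \cite{Mu} the parity of $\hom(F,E)$ is therefore constant in connected families. We compute it for the trivial $G$-bundle with the standard flag at every point. Then $E$ is the sum of the planes $A_j\oplus A_j^*$ with $\Deg A_j=\sum_i\lambda_j^{(i)}$, plus a copy of $\cO$ if $\dim V$ is odd. Serre duality gives $\hom(F,A_j^*)=\dim\Ext^1(F,A_j)$, so the $j$th plane contributes $\chi(F,A_j)=\Deg A_j$ modulo two.

If $\dim V$ is even, the total $\sum_{i,j}\lambda_j^{(i)}$ is even by the root lattice condition. If $\dim V$ is odd, there is the further term $\hom(F,\cO)$. Twisting one of the line bundles $A$ in the construction of $F$ by an ordinary point changes the parity of this term, so we can again make the total even.

When the parity is even, $\theta_F$ is the square of a Pfaffian section of a square root of $L^2$ \cite[\S7]{LS}. This root is $L$, since the Picard group is torsion free.
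\end{proof}

\subsection{Bilinear forms on subbundles}

For the rest of the section we assume that $\cM^{ss}$ is nonempty and that $E$ is $w$-separated at every $p_i$, with $w$ even. We fix a very general point of $\cM$. In particular $E$ is semistable.

\begin{proposition}\label{summands}
Let $R\subset E$ be an isotropic subbundle, possibly zero. If $R^\perp/R=E_1\oplus\dots\oplus E_l$ is an orthogonal decomposition into nonzero subbundles, then $l\le1-\Deg R/w$.
\end{proposition}

\begin{proof}
By separation, no root $\alpha$ satisfies $(\lambda^{(i)},\alpha)\in k\mathbb Z$. The tangent space of $\cM$ is therefore $H^1(\cX,\fg(E))$, where $\fg(E)$ is the adjoint bundle. Let $\mathfrak p\subset\fg(E)$ be the stabiliser of $R$, and let $\mathfrak h\subset\mathfrak p$ be the stabiliser of the decomposition.

The data $(E,R,E_1,\dots,E_l)$ form a smooth stack with tangent space $H^1(\mathfrak h)$, covered by countably many charts of finite type. By generic smoothness $H^1(\mathfrak h)\to H^1(\fg(E))$ is surjective at every point above our very general $E$. Hence $H^1(\fg(E)/\mathfrak h)=0$, and so also $H^1(\fg(E)/\mathfrak p)=0$. The isotropic subbundles near $R$ thus form a smooth family of dimension $\chi(\fg(E)/\mathfrak p)$. This dimension is at most $-\Deg R/w$ by Proposition \ref{quot}(ii). Since $\mathfrak p/\mathfrak h=\bigoplus_{i<j}E_i\otimes E_j$, we obtain
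\[
0\le\chi(\fg(E)/\mathfrak h)\le-\Deg R/w+\sum_{i<j}\chi(E_i\otimes E_j).
\]
The bundles $E_i$ and $E_j$ are self-dual and have no weight in common. So $E_i\otimes E_j$ is self-dual and does not have the weight zero at any marked point. Riemann-Roch gives $\chi(E_i\otimes E_j)=(1-s/2)\rk(E_i\otimes E_j)$. This is a negative integer, and therefore $l-1\le\binom l2\le-\Deg R/w$.
\end{proof}

\begin{proposition}\label{forms}
Every subbundle $I\subset E$ of degree $-D$ satisfies $b(I)\le1+7D/w$.
\end{proposition}

\begin{proof}
Put $R=I\cap I^\perp$ and $J=I/R$. The form of $E$ induces an injection $\alpha_0:J\to J^*$ with torsion cokernel $\tau$. Let $D_R=-\Deg R$ and $D_J=-\Deg J$. Both are nonnegative, $D=D_R+D_J$, and $\Deg\tau=2D_J$. We cut down the space of forms $\alpha:I\to I^*$ in four steps.

\emph{Step 1: restriction to $R$.} Since $R\subset I^\perp$ and $I^*=E/I^\perp$, the bundle $R\oplus I^*$ is $w$-separated. Subsheaves of $R$ have degree at most $0$. Quotients of $I^*$ are quotients of $E$, so subsheaves of $I^*$ have degree at most $D$. Corollary \ref{hom} gives
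\begin{equation}\label{s1}
\hom(R,I^*)\le(2D_R+D_J)/w .
\end{equation}
The forms which vanish on $R$ descend to maps $J\to J^*$.

\emph{Step 2: removal of poles.} Compose these maps with $J^*\to\tau$. Proposition \ref{local}(iii) gives
\begin{equation}\label{s2}
\hom(J,\tau)\le2D_J/w .
\end{equation}
The forms for which the composite vanishes are $\alpha_0v$, where $v$ belongs to the space $U$ of self-adjoint endomorphisms of $J$.

\emph{Step 3: endomorphisms vanishing at $p_1$.} Let $U_0\subset U$ be the kernel of evaluation at $p_1$. The order of vanishing of a matrix entry of $v\in U_0$ is positive and congruent to a difference of two weights. It is therefore at least $w$. In particular $U_0\subset\Hom(J,J')$, where $J'=J(-\frac w2p_1)$. The bundle $J\oplus J'$ is $w/2$-separated at $p_1$, and subsheaves of $J$ and of $J'$ have degree at most $D_R$. Corollary \ref{hom} gives
\begin{equation}\label{s3}
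\dim U_0\le(4D_R+2D_J)/w .
\end{equation}

\emph{Step 4: eigenvalues.} The weights of $J$ are distinct, so $U/U_0$ is a space of diagonal matrices. Let $q$ be its dimension. Some $v\in U$ then has at least $q$ distinct eigenvalues. The characteristic polynomial of $v$ is constant on $\cX$, so its generalised eigenspaces decompose $J$ into at least $q$ mutually orthogonal summands $J_i$.

If $\alpha_0:J_i\to J_i^*$ is not an isomorphism, its cokernel has degree at least $w$ by Proposition \ref{local}(iii). There are at most $2D_J/w$ such summands. The others are nondegenerate, and so split off as orthogonal summands of $R^\perp/R$. Proposition \ref{summands} now gives
\begin{equation}\label{s4}
q\le1+(D_R+2D_J)/w .
\end{equation}

The sum of the bounds (\ref{s1})--(\ref{s4}) is $1+7(D_R+D_J)/w$.
\end{proof}

\subsection{The dimension count}

\begin{proposition}\label{one}
Let $w=8$. Every self-dual test bundle has a self-dual deformation $F$ with $\hom(F,E)\le1$.
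\end{proposition}

\begin{proof}
Choose a family of self-dual deformations over a smooth irreducible variety $S$ whose Kodaira-Spencer maps surject onto $H^1(\fg(F_t))$. Here $\fg(F_t)$ is the bundle of skew-adjoint endomorphisms. Suppose that the generic value $h$ of $\hom(F_t,E)$ is positive, and define $Y$ as in the proof of Proposition \ref{det}.

This time we send $(t,\varphi)$ to the image $I_0$ of $\varphi$ itself. On a dense open subset of $Y$ this is a morphism to a Quot scheme of $E$. Let $I$ be the saturation of $I_0$ at a general point, and put $D=-\Deg I$ and $\delta=\Deg(I/I_0)$.

By Proposition \ref{quot}(ii), the bundles $I$ form a family of dimension at most $D/w$. For fixed $I$, the subsheaves $I_0$ form a family of dimension at most $\hom(I_0,I/I_0)$, which is at most $2\delta/w$ by Proposition \ref{local}(i).

For fixed $I_0$ we use (\ref{tangent}) with $I_0$ in place of $I$. Write $F=F_t$ and identify $F^*$ with $F\otimes\omega$. Since $\varphi:F\to I_0$ is a surjection of bundles, there is an exact sequence
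\[
\fg(F)\xrightarrow{\ \varphi\ }I_0\otimes F\otimes\omega\longrightarrow I_0^{[2]}\otimes\omega\longrightarrow0 .
\]
The second map applies $\varphi$ to the factor $F$ and then projects $I_0\otimes I_0$ onto $I_0^{[2]}$. Exactness can be checked on fibres, where $\fg(F)$ is the complement of $F^{[2]}\otimes\omega$ in $F\otimes F\otimes\omega$. As $H^1$ is right exact, the cokernel in (\ref{tangent}) is $H^1(I_0^{[2]}\otimes\omega)$, which has dimension $b(I_0)$. Propositions \ref{local}(ii) and \ref{forms} give
\[
b(I_0)\le b(I)+2\delta/w\le1+7D/w+2\delta/w .
\]
Finally $\chi(F,I_0)=-D-\delta$ by (\ref{chi}). Since $\dim Y=\dim S+h$, these estimates add up to
\[
h\le1+\Big(\frac8w-1\Big)D+\Big(\frac4w-1\Big)\delta\le1 .
\]
\end{proof}

\section{The WZNW fusion ring}

We can now decide which fusion coefficients of the classical algebras are nonzero, as long as the weights are separated.

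\begin{theorem}[Saturation]\label{exact}
Let $\fg$ be $\mathfrak{sp}(2n)$, or $\mathfrak{so}(2n)$ with $n\ge4$, or $\mathfrak{so}(2n+1)$ with $n\ge3$. Let $X=\mathbb P^1$ and $s\ge3$, and let $r$ be as in (\ref{r}). Suppose that each $\lambda^{(i)}\in P_k^+$ has integer coordinates, and that the numbers $\pm\lambda_1^{(i)},\dots,\pm\lambda_n^{(i)}$, together with $0$ in the case of $\mathfrak{so}(2n+1)$, have mutual distance at least $8$ modulo $r$. Then
\[
\cN_k(\bl)\ne0\quad\Longleftrightarrow\quad\textstyle\sum_i\lambda^{(i)}\in Q\ \text{ and }\ \bl/k\in\Delta_s .
\]
\end{theorem}

\begin{remark}
\rm For $\mathfrak{sp}(2n)$ the hypothesis says that the two outer affine Dynkin labels of each weight are at least $4$ and the others at least $8$. These constants depend neither on the rank, nor on the level, nor on the number of points. No assumption is made on the distance from the remaining facets of $\Delta_s$.
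\end{remark}

\begin{proof}
The two conditions are necessary by Section 2. If they hold, $\cM^{ss}$ is nonempty. Take a very general $E$ and the bundle provided by Proposition \ref{pfaff}. By Proposition \ref{one} it has a deformation $F$ with $\hom(F,E)\le1$. This number is even and hence zero. So $\theta_F$ is nonzero, and it is the square of a section of $L$.
\end{proof}

For fixed weights and large $k$, the number $\cN_{tk}(t\bl)$ equals the dimension of the space of invariants in $\bigotimes_iV(t\lambda^{(i)})$ for all $t\geq1$. We obtain the following weak form of the conjecture in \cite{KM1}.

\begin{corollary}[Tensor products]
Let $\lambda,\mu,\nu$ be dominant weights of $\mathfrak{sp}(2n)$ with $\lambda+\mu+\nu\in Q$ and with all Dynkin labels at least $8$. If $V(t\lambda)\otimes V(t\mu)\otimes V(t\nu)$ contains an invariant for some $t\ge1$, then so does $V(\lambda)\otimes V(\mu)\otimes V(\nu)$. The same holds for non-spinorial weights of $\mathfrak{so}(2n+1)$, $n\ge3$, whose coordinates satisfy $\lambda_j-\lambda_{j+1}\ge8$ and $\lambda_n\ge8$.
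\end{corollary}

Our second theorem applies to all simple Lie algebras and all curves, and it involves the multiplicities at one point only.

\begin{theorem}[Base point freeness]\label{free}
Let $V$ be a nontrivial representation of $G$ and let $u$ satisfy (\ref{u}). Let $n_1,n_2,\dots$ be the multiplicities of the residues $(\lambda^{(1)},\gamma)$ modulo $k$, as $\gamma$ runs through the weights of $V$. Put $c=\sum_j\lfloor n_j^2/4\rfloor$, and let $d=Nud_V$ with $N>c$. Then the sections of $L^d$ have no common zero on $\cM^{ss}$. In particular, if $\cN_{tk}(t\bl)\ne0$ for some $t\ge1$, then $\cN_{dk}(d\bl)\ne0$.
\end{theorem}

\begin{proof}
At a point of $\cM^{ss}$ the bundle $E$ is semistable of degree zero, and $c(E)=c$. By Propositions \ref{theta} and \ref{det}, some section $\theta_F$ of $L^d$ is nonzero there.
\end{proof}

The trivial estimate $c\le(\dim V)^2/4$ essentially recovers the bounds of \cite{PR,Ga}. When the residues are distinct, $c=0$ and one can take $d=ud_V$. If $\sum_i\lambda^{(i)}\in Q$, the following values are admissible. In type $B$ the smaller one applies when no weight is spinorial.

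\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
type&$A_{n-1}$&$B_n$&$C_n$&$D_n$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\ \hline
$\dim V$&$n$&$2n+1$&$2n$&$2n$&7&26&27&56&248\\ \hline
$u$&1&1 or 2&2&1&3&2&1&1&1\\ \hline
$ud_V$&1&2 or 4&2&2&6&12&6&12&60\\ \hline
\end{tabular}
\end{center}

A regular weight has $c=0$ in types $A$ and $C$. It has $c\le1$ in type $B$ and $c\le2$ in type $D$, the only possible coincidences being $2\lambda_1=k$ and, in type $D$, $\lambda_n=0$. One regular weight therefore gives a saturation factor independent of the rank in all classical types. In type $C$ the statement reads as follows.

\begin{corollary}[Factor two]\label{two}
Let $\fg=\mathfrak{sp}(2n)$ and $X=\mathbb P^1$, and suppose that one of the weights is regular. Then $\cN_{2k}(2\bl)\ne0$ if and only if $\bl/k\in\Delta_s$.
\end{corollary}

\begin{example}
\rm For $\mathfrak{sp}(2n)$ the square $V(a\omega_n)\otimes V(a\omega_n)$ is the sum of the modules $V(2\kappa)$, where $\kappa$ runs over the partitions contained in $(a^n)$ \cite{Ok}. Let $n\ge2$, and let $\lambda$ be a regular weight of even size with an odd part and with $\lambda_1\le2a$. For large $k$ we then have
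\[
\cN_k(\lambda,a\omega_n,a\omega_n)=0,\qquad\cN_{2k}(2\lambda,2a\omega_n,2a\omega_n)=1 .
\]
So the factor two in Corollary \ref{two} is optimal, even under the root lattice condition. Since $\lambda$ can be taken far from all walls, separation at one point would not suffice in Theorem \ref{exact}.
\end{example}

In type $A$, Theorem \ref{free} strengthens quantum saturation when one weight is regular, since it produces a $\theta$-function of level $k$ which is nonzero at any given semistable bundle. This yields a lower bound for the matrix elements of the noncommutative Schur polynomials of \cite{KS,K}.

\begin{corollary}[Lower bound]
Let $\fg=\mathfrak{sl}(n)$, and suppose that $\cN^{(k),\nu}_{\lambda\mu}\ne0$ and that one of $\lambda,\mu,\nu$ is regular. Then $\cN^{(k),\nu}_{\lambda\mu}$ exceeds the degree of the polynomial $t\mapsto\cN^{(tk),t\nu}_{t\lambda,t\mu}$.
\end{corollary}

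\begin{proof}
The bundle $L$ descends to an ample line bundle on the projective moduli space of semistable parabolic bundles, and the sections of its powers are the conformal blocks \cite{Pa}. The degree in question is thus the dimension of this space. By Theorem \ref{free} with $d=1$, the space maps finitely to a projective space of dimension $\cN^{(k),\nu}_{\lambda\mu}-1$.
\end{proof}

\appendix
\section{Local estimates}

We keep the assumptions of Section 5.2. Note that separation implies $\rk E\le r/w$.

\begin{proposition}\label{local}
Let $I$ be a bundle whose weights at each $p_i$ are distinct weights of $E$. Let $I_0\subset I$ be a subsheaf of the same rank, and put $\tau=I/I_0$ and $\delta=\Deg\tau$.
\begin{itemize}
\item[(i)] $\hom(I_0,\tau)\le2\delta/w$.
\item[(ii)] $b(I_0)\le b(I)+2\delta/w$.
\item[(iii)] If the weights of $I_0$ are also distinct weights of $E$, then $\hom(I_0,\tau)\le\delta/w$, and either $\delta=0$ or $\delta\ge w$.
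\end{itemize}
\end{proposition}

\begin{proof}
Let $\tau'=(I_0^*)^{[2]}/(I^*)^{[2]}$. For (ii) it suffices to bound $h^0(\tau')$, so all three statements are local. Put $m=\rk I\le r/w$. An ordinary point at which $\tau$ has length $\ell$ contributes $r\ell$ to $\delta$. It contributes $m\ell$ to $\hom(I_0,\tau)$ and at most $(m+1)\ell$ to $h^0(\tau')$, as required.

At a marked point we use the normal form (\ref{normal}). Let $\Sigma\subset\mathbb Z$ be the set of integers representing weights of $E$. It is stable under negation, and its elements are at least $w$ apart.

(i) The local contribution to $\hom(I_0,\tau)$ is the number of triples $(i,j,x)$ with
\[
x\equiv a_j-a_i\pmod r,\qquad\delta_j-\delta_i<x\le\delta_j .
\]
The value $x=0$ would force $i=j$, and so does not occur. If $x>0$, the point $a_j-x$ lies in $\Sigma\cap[a_j-\delta_j,a_j)$ and determines $i$. This gives at most $\delta_j/w$ triples for each $j$. If $x<0$, the point $a_i+x$ lies in $\Sigma\cap(a_i-\delta_i,a_i)$ and determines $j$. This gives at most $\delta_i/w$ triples for each $i$.

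(ii) The local contribution to $h^0(\tau')$ is at most the number of triples $(i,j,x)$ with
\[
\delta_i\ge\delta_j,\qquad x\equiv a_i+a_j\pmod r,\qquad0<x\le\delta_i+\delta_j .
\]
The point $a_i-x$ lies in $\Sigma\cap[a_i-2\delta_i,a_i)$ and determines $j$. This gives at most $2\delta_i/w$ triples for each $i$.

(iii) Both $a_i$ and $a_i-\delta_i$ now lie in $\Sigma$, so $\delta_i=0$ or $\delta_i\ge w$. The interval $(a_i-\delta_i,a_i]$ contains at most $\delta_i/w$ points of $\Sigma$. Each of them represents at most one weight of $I_0$, and so contributes at most one to $\hom(I_0,\tau)$.
\end{proof}

\end{document}
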